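\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\ini{\operatorname{in}}
\def\adj{\operatorname{adj}}
\def\Sagbi{{\textsc{Sagbi}}}

\begin{document}

\title{Sagbi bases, adjugates and algebras of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns, Conca and Lembo determined the triples $(t,m,n)$ for which the $t$-minors of a generic $m\times n$ matrix are a \Sagbi{} basis under some monomial order. We give a short, self-contained proof of their theorem over an arbitrary field. Newton polytopes and the Birkhoff--von Neumann theorem are replaced by the formula for the adjugate of the adjugate and a comparison of two determinants.
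\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $X=(X_{ij})$ an $m\times n$ matrix of indeterminates, and $1\le t\le m\le n$. The set $\cM_t$ of $t$-minors of $X$ generates a subalgebra $A_t(m,n)$ of the polynomial ring $K[X]$. Given a monomial order, $\cM_t$ is a \Sagbi{} basis if the initial monomial of every nonzero element of $A_t(m,n)$ is a product of initial monomials of $t$-minors. The notion goes back to Robbiano and Sweedler \cite{RobSwe} and to Kapur and Madlener \cite{KapMad}. The little that we need about it is in Section \ref{basics}.

For a diagonal order the maximal minors are a \Sagbi{} basis, as Sturmfels showed \cite{StuInv}, whereas the $t$-minors with $1<t<m$ are not; see \cite[Chap.~6]{BCRV}. Bruns, Conca and Lembo \cite[Thm.~7.1]{BCL} settled the question for arbitrary orders: a suitable order exists exactly when $t=m$, $m=n=t+1$ or $t=1$. The difficulty is to exclude all orders in the remaining cases. Their proof, the only one known to us, first shows that the \Sagbi{} property passes to submatrices. Using the Birkhoff--von Neumann theorem, it classifies the vertices with full support of the Newton polytope of the product of all submaximal minors of a square matrix. It then finds that the vertices belonging to three square submatrices are incompatible.

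In Section \ref{when} we argue directly from the definition. If $\Delta$ is a $(t+1)$-minor and $X_{ij}$ is one of its entries, then $X_{ij}\Delta^{t-1}\in A_t(m,n)$. Factoring the initial monomial of this element shows that $\ini(\Delta)$ takes from each row the entry whose ratio to any other given row is largest (Lemma \ref{ratio}). Two suitably chosen $(t+1)$-minors cannot both obey this rule. The lemma also gives the uniqueness of the initial monomials in the square case \cite[Cor.~7.6]{BCL}.

The elements $X_{ij}\Delta^{t-1}$ are not new: for $t=2,3$ they occur as members of \Sagbi{} bases in \cite[Thm.~8.1, Rem.~8.3]{BCL}. Sorting the columns by the ratio of two rows is the usual way of treating $2\times n$ matrices; compare Sturmfels and Zelevinsky \cite{SZ}. Our contribution is the proof of nonexistence built from these two ingredients. The existence statements are proved as well, so that no outside result is needed, but there we follow known arguments. Proposition \ref{max} uses the classical straightening of products of maximal minors (see \cite[Chap.~3]{StuInv}), and Proposition \ref{submax} is a small variation on \cite[Prop.~7.2]{BCL}.

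\section{Basics of initial monomials}\label{basics}

We write $[m]=\{1,\dots,m\}$ and denote the initial monomial of a polynomial $f\neq0$ by $\ini(f)$. A monomial order extends to a total order on quotients of monomials by
$$
u/v>u'/v' \iff uv'>u'v.
$$
Permutations of the rows and columns of $X$ preserve $\cM_t$ up to signs. Hence, when the order is arbitrary, we are free to renumber rows and columns.

We shall use one sufficient condition twice: $\cM_t$ is a \Sagbi{} basis if $A_t(m,n)$ is spanned over $K$ by a family of products of $t$-minors with pairwise distinct initial monomials. Indeed, in a nontrivial linear combination of such products the largest initial monomial cannot cancel.

\section{When are the minors a \Sagbi{} basis?}\label{when}

\begin{theorem}[Bruns, Conca, Lembo]\label{main}
Let $K$ be any field and $1\le t\le m\le n$. Then $\cM_t$ is a \Sagbi{} basis of $A_t(m,n)$ for some monomial order on $K[X]$ if and only if one of the following holds:
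\begin{enumerate}
\item $t=m$;
\item $m=n=t+1$;
\item $t=1$.
\end{enumerate}
\end{theorem}

In case (3) the minors are the variables, and every order works. The next two propositions supply orders in cases (1) and (2). A reader who knows them can go directly to Lemma \ref{ratio}.

\begin{proposition}\label{max}
The set $\cM_m$ is a \Sagbi{} basis of $A_m(m,n)$ for the lexicographic order with $X_{11}>\dots>X_{1n}>X_{21}>\dots>X_{mn}$.
\end{proposition}

\begin{proof}
Let $p_a$ be the minor with columns $a=(a_1<\dots<a_m)$, so that $\ini(p_a)=X_{1a_1}\cdots X_{ma_m}$. Call a product $p_ap_bp_c\cdots$ \emph{standard} if $a\le b\le c\le\cdots$ componentwise. A standard product is determined by its initial monomial, whose variables in row $i$ give the list $a_i\le b_i\le c_i\le\cdots$. So it suffices to show that the standard products span.

A nonstandard product has adjacent factors $p_ap_b$ with $a_s>b_s$ for some $s$. Distribute the $m+1$ columns $b_1<\dots<b_s<a_s<\dots<a_m$ in all ways between the first $s$ places of $p_b$ and the last $m-s+1$ places of $p_a$, keeping each group in increasing order. The sum of the resulting products, taken with the signs of the shuffles, is an alternating multilinear function of $m+1$ vectors in $m$-space, and therefore vanishes. This expresses $p_ap_b$ as a linear combination of products $p_{a'}p_{b'}$ with $\sum a'_i<\sum a_i$. The substitution lowers the sequence of index sums of the factors lexicographically, so repeating it leads to standard products.
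\end{proof}

\begin{proposition}\label{submax}
Let $m=n=t+1$. Then $\cM_t$ is a \Sagbi{} basis of $A_t(m,m)$ for every order satisfying
\begin{equation}\label{diag}
X_{kk}X_{ij}>X_{ik}X_{kj}\qquad\text{for all } i,j,k\in[t+1] \text{ with } k\notin\{i,j\}.
\end{equation}
An example is any lexicographic order in which the diagonal variables come first.
\end{proposition}

\begin{proof}
Let $\mu_{ij}$ be the minor omitting row $j$ and column $i$, and let $k\notin\{i,j\}$. A monomial of $\mu_{ij}$ that does not contain $X_{kk}$ contains a product $X_{pk}X_{kq}$ with $p,q\ne k$. Replacing it by $X_{kk}X_{pq}$ gives a larger monomial of $\mu_{ij}$. Hence $\ini(\mu_{ij})$ contains all these $X_{kk}$, that is,
\begin{equation}\label{initials}
\ini(\mu_{ij})=X_{ij}D/(X_{ii}X_{jj}),\qquad D=X_{11}\cdots X_{mm}.
\end{equation}
It remains to recover the exponents $e_{ij}$ from the monomial $\prod\ini(\mu_{ij})^{e_{ij}}$. For $i\neq j$ the exponent of $X_{ij}$ is $e_{ij}$. After removing the corresponding factors we are left with $\prod(D/X_{ii})^{e_{ii}}$. This monomial has degree $te$, where $e=\sum e_{ii}$, and contains $X_{ii}$ with exponent $e-e_{ii}$. So it determines the $e_{ii}$.
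\end{proof}

The nonexistence rests on the following lemma alone.

\begin{lemma}\label{ratio}
Suppose that $\cM_t$ is a \Sagbi{} basis of $A_t(m,n)$. Let $Y$ be a $(t+1)\times(t+1)$ submatrix of $X$, and let $X_{kc}$ divide $\ini(\det Y)$. Then
$$
X_{kc}/X_{ic}>X_{kj}/X_{ij}
$$
for every row $i\neq k$ and every column $j\neq c$ of $Y$.
\end{lemma}

\begin{proof}
Renumber the rows and columns so that $\ini(\det Y)$ is $D=X_{11}\cdots X_{t+1,t+1}$. Then $c=k$, and the claim reads $X_{kk}X_{ij}>X_{ik}X_{kj}$. It is enough to find a minor whose initial monomial is divisible by $X_{kk}X_{ij}$, since replacing this factor by $X_{ik}X_{kj}$ yields another monomial of the same minor.

For $i=j$ take $\det Y$. Let $i\neq j$. The entries of $\adj Y=(\det Y)Y^{-1}$ are $t$-minors up to sign, and $\det(\adj Y)=(\det Y)^t$. Hence
$$
\adj(\adj Y)=(\det Y)^{t-1}\,Y
$$
has its entries in $A_t(m,n)$. It follows that $X_{ij}D^{t-1}$ is a product of initial monomials of $t$-minors. One of them contains $X_{ij}$. Its other $t-1$ variables are distinct, divide $D$, and avoid row $i$ and column $j$. So they are all the $X_{ll}$ with $l\in[t+1]\setminus\{i,j\}$, and $X_{kk}$ is among them.
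\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Outside cases (1)--(3) we have $t\ge2$, $m\ge t+1$ and $n\ge t+2$. Suppose that $\cM_t$ is a \Sagbi{} basis, and number the columns so that
$$
X_{11}/X_{21}>X_{12}/X_{22}>\dots>X_{1n}/X_{2n}.
$$
In the first $t+1$ rows, let $Y$ be the submatrix with columns $1,\dots,t+1$ and $Z$ the one with columns $2,\dots,t+2$. The initial monomials of $\det Y$ and $\det Z$ match the rows bijectively with the columns. By Lemma \ref{ratio}, each of them matches row $1$ with the first column of the submatrix and row $2$ with the last.

Since $1<2<t+1$, column $2$ is matched in $Y$ with a row $k\ge3$. In $Z$ this row is matched with a column $c$ that is neither the first nor the last, so $3\le c\le t+1$. Thus the columns $2$ and $c$ are distinct and belong to both $Y$ and $Z$. Lemma \ref{ratio} for $Y$ gives
$$
X_{k2}/X_{12}>X_{kc}/X_{1c},
$$
and for $Z$ it gives the opposite inequality. This is a contradiction.
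\end{proof}

In the square case we obtain all suitable orders, and with them \cite[Cor.~7.6]{BCL}.

\begin{corollary}
Let $m=n=t+1$. Then $\cM_t$ is a \Sagbi{} basis of $A_t(m,m)$ for a given order if and only if \eqref{diag} holds after a renumbering of the columns. In this numbering the initial monomials of the $t$-minors are given by \eqref{initials}.
\end{corollary}

\begin{proof}
If $\cM_t$ is a \Sagbi{} basis, number the columns so that $\ini(\det X)=X_{11}\cdots X_{mm}$. Then Lemma \ref{ratio} gives \eqref{diag}. The rest is Proposition \ref{submax} and its proof.
\end{proof}

\begin{remark}
The argument locates the failure. Outside cases (1)--(3), for every order, some entry of $(\det Y)^{t-1}Y$ or $(\det Z)^{t-1}Z$ has an initial monomial that is not a product of initial monomials of $t$-minors. These entries have degree $t$ in the $t$-minors.

For an illustration let $(t,m,n)=(2,3,4)$ and take an order refining the weight
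$$
\begin{pmatrix}
1&0&2&3\\
3&0&3&2\\
0&2&2&0
\end{pmatrix},
$$
which is excluded in \cite[Rem.~7.9]{BCL} by computing Hilbert series. The ratios of the first two rows put the columns in the sequence $4,2,3,1$, so $Z$ consists of the original columns $2,3,1$. In the original numbering,
$$
\ini(X_{22}\det Z)=X_{22}\cdot X_{13}X_{21}X_{32}.
$$
In a factorization into initial monomials of $2$-minors, $X_{22}$ could only be paired with $X_{13}$. But $X_{13}X_{22}$ has weight $2$, while $X_{12}X_{23}$ has weight $3$.
\end{remark}

\end{document}
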